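\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,booktabs,tabularx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\El}{\'Elo\"ise\xspace}
\newcommand{\Ab}{Ab\'elard\xspace}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VE}{V_{\mathrm E}}
\newcommand{\VA}{V_{\mathrm A}}
\newcommand{\VN}{V_{\mathrm N}}
\newcommand{\DE}{\Delta_{\mathrm E}}
\newcommand{\DA}{\Delta_{\mathrm A}}
\newcommand{\col}{\mathrm{Col}}
\newcommand{\CL}{\mathrm{CardLeak}}
\newcommand{\LV}{\mathrm{LeakVal}}
\newcommand{\defin}[1]{\textbf{\emph{#1}}}
\renewcommand{\phi}{\varphi}

\title{How Good Is a Strategy Against Both Nature and an Adversary?}
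\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a game between \El, \Ab and Nature, a strategy of \El is topologically good if, whatever \Ab does, the plays she loses form a meager set. Carayol and Serre reduced the existence of such a strategy to a game without Nature when \Ab is absent, and asked whether this restriction can be dropped. We drop it for all countable arenas and all Borel winning conditions, and obtain a determinacy theorem for the topological semantics. The reduction extends to an imperfectly informed \El, whereas imperfect information on both sides is undecidable. We also answer their second question: on finite and on pushdown arenas, one can decide whether \El can bound the number of losing plays.
\end{abstract}

\section{Introduction}

The behaviour of a reactive system is decided partly by the program, partly by an environment that may be hostile, and partly by events that nobody controls, such as the loss of a message. This is modelled by a game on a graph with three players, called \El, \Ab and Nature respectively. Once \El and \Ab have fixed their strategies, the choices of Nature span a tree of plays. A strategy of \El is acceptable if, against every strategy of \Ab, she loses only a negligible set of these plays.

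Usually, negligible means of probability zero. This leads to undecidability on pushdown graphs~\cite{EY05} and under imperfect information~\cite{BGB12}. Carayol and Serre~\cite{CS20} studied two other meanings. In the \emph{cardinality} setting one counts the losing plays, and the best bound that \El can guarantee is the \emph{leaking value} of the game. In the \emph{topological} setting one asks that the losing plays form a meager set, and a strategy ensuring this is \emph{topologically good}. They reduced the main decision problems in both settings to games without Nature. Their topological reductions, however, apply only to games that \El plays alone with Nature. They concluded with two questions.
\begin{enumerate}
\item Can the topological reductions accommodate \Ab?
\item Can one decide whether the leaking value is finite, when no bound is given?
\end{enumerate}

What is known about the first question concerns $\omega$-regular conditions. On finite arenas, the topological and the almost-sure semantics agree. This was shown for Nature alone in~\cite{VV12}, for \El and Nature in~\cite{ACV10}, and for all three players in~\cite[Section~5.1]{CS20} and by Oualhadj, Tible and Varacca~\cite{OTV18}, who also proved positional determinacy. On infinite arenas with a decidable monadic second-order theory, an observation of Parys gives decidability by a translation into logic~\cite[Section~3.5]{CS20}. For Borel conditions, Martin~\cite{Martin98} proved that stochastic games have a value, and Kiefer, Mayr, Shirmohammadi and Wojtczak~\cite{KMSW17} proved determinacy for almost-sure winning. These theorems do not transfer to the topological setting, because measure and category disagree on infinite arenas, even for B\"uchi conditions~\cite{VV12}.

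In this work we answer both questions. Our main result (Theorem~\ref{thm:main}) transforms any game with Nature, on a countable arena and with a Borel condition, into a two-player game that \El wins exactly when she has a topologically-good strategy. It also shows that, when she has none, a \emph{single} strategy of \Ab makes the set of losing plays non-meager against all her strategies. For parity conditions this yields positional determinacy on all countable arenas and the exact complexity on pushdown and collapsible pushdown arenas. We then extend the reduction to games where \El has imperfect information. A second reduction (Theorem~\ref{thm:finite}) shows that finiteness of the leaking value is decidable for parity games on finite and on higher-order pushdown arenas.

The difficulty in the first question is that \Ab can exploit any announcement of \El about the moves she expects from Nature; see~\cite{OTV18} for an example. We deal with it by auctioning the moves of Nature. The auction is a rearrangement of the gadget of Chatterjee, Jurdzi\'nski and Henzinger~\cite{CJH03} for finite stochastic parity games. The way we convert strategies of \emph{both} players is modelled on Martin's proof~\cite{Martin98}. The new ingredients are unbounded bids, which make the gadget independent of the winning condition, and a Baire category argument showing that the auction has no effect on a generic play. We also prove that no reduction of the shape used in~\cite{CS20} can handle \Ab for all Borel conditions.

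Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:perfect} gives the two reductions for perfect-information games, and Section~\ref{sec:consequences} draws their consequences. Section~\ref{sec:imperfect} treats imperfect information, including the undecidable case where it affects both players. Section~\ref{sec:conclusion} sums up.

\section{Preliminaries}\label{sec:prelim}

\subsection{Trees}

A \defin{tree} $T$ is a set of finite words over a countable alphabet that all extend one of them, the root. It contains every word lying between the root and one of its nodes, and every node has a child. A node $u'$ is \defin{below} $u$ if $u$ is a prefix of $u'$, possibly equal to it. A set $X\subseteq T$ is \defin{dense below} $u$ if every node below $u$ has an element of $X$ below it.

We write $[T]$ for the set of infinite branches of $T$. The \defin{cone} of a node is the set of branches through it, and the cones generate the topology of $[T]$. A set of branches is \defin{meager} if it is a countable union of nowhere dense sets, and \defin{large} if its complement is meager. By the Baire category theorem, no cone is meager~\cite{Kechris}.

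\subsection{Games with Nature}

We use the model of~\cite{CS20}. An \defin{arena} is a countable directed graph $(V,E)$ without dead ends, with a partition $V=\VE\uplus\VA\uplus\VN$ among \El, \Ab and Nature. The set of successors of $v$ is $E(v)$. A \defin{game} $\G$ consists of an arena, an initial vertex $v_0$ and a Borel set $\Omega\subseteq V^\omega$. A \defin{play} is an infinite path from $v_0$, and a \defin{partial play} is a finite one. A play is \defin{losing} if it is not in $\Omega$.

A \defin{strategy} of \El or \Ab chooses a successor after each partial play ending in a vertex of that player. It is \defin{positional} if the choice depends only on that vertex. For strategies $\phi$ of \El and $\psi$ of \Ab, let $T^{\phi,\psi}$ be the tree of partial plays that respect both.
\begin{itemize}
\item $\phi$ is \defin{topologically good} if $[T^{\phi,\psi}]\setminus\Omega$ is meager in $[T^{\phi,\psi}]$ for every $\psi$.
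\item $\psi$ is \defin{spoiling} if $[T^{\phi,\psi}]\setminus\Omega$ is not meager in $[T^{\phi,\psi}]$ for any $\phi$.
\item $\CL(\phi)$ is the supremum over $\psi$ of the cardinality of $[T^{\phi,\psi}]\setminus\Omega$. The \defin{leaking value} $\LV(\G)$ is the minimum of $\CL(\phi)$ over $\phi$.
\end{itemize}
A game cannot have both a topologically-good strategy and a spoiling one.

\subsection{Colourings}

A \defin{colouring} is a map $\col:V\to\N\cup\{\infty\}$. For a play $\lambda$, let $c(\lambda)$ be the limit inferior of its colours. By convention, a finite sequence has limit inferior $\infty$, which is neither even nor odd. A colouring is \defin{compatible} with $\Omega$ if every play $\lambda$ with $c(\lambda)<\infty$ is in $\Omega$ exactly when $c(\lambda)$ is even. The constant colouring $\infty$ is compatible with every $\Omega$. A \defin{parity game} is a game given with a compatible colouring whose range is a finite subset of $\N$.

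When $\VN=\emptyset$, one of the two players has a winning strategy~\cite{Martin75}. In a parity game this strategy can be chosen positional~\cite{Zielonka98}.

\section{Perfect-Information Games with Nature: Decision Problems}\label{sec:perfect}

\subsection{A Game to Decide the Existence of a Topologically-Good Strategy}

We first prove a lemma on trees, which will be applied once for each player.

\subsubsection{Generic Branches and Prices}

Let $\mathcal X$ be a countable family of sets of nodes of a tree $T$. A branch $\beta$ is \defin{generic} for $\mathcal X$ if, for each $X\in\mathcal X$, one of the following holds:
\begin{itemize}
\item some node of $\beta$ has no element of $X$ below it;
\item $\beta$ meets $X$ infinitely often, and $X$ is dense below some node of $\beta$.
\end{itemize}

\begin{lemma}\label{lem:generic}
The generic branches form a large set.
\end{lemma}

\begin{proof}
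It suffices to treat one set $X$. Let $U$ be the set of nodes with no element of $X$ below them, and $D$ the set of nodes below which $X$ is dense. Every node is in $D$ or has an element of $U$ below it. Let $O_n$ be the set of branches that meet $U$, or that meet $D$ and contain a node of $X$ of length at least $n$. Each $O_n$ is open and dense, and every branch in $\bigcap_n O_n$ satisfies one of the two conditions.
\end{proof}

Let $\varepsilon\in\{0,1\}$. An \defin{$\varepsilon$-priced tree} is a tree whose nodes have colours in $\N\cup\{\infty\}$ and in which some nodes are \emph{marked}. A marked node $u$ has a \emph{preferred child} and a \emph{threshold} $t(u)\in\N$ with $t(u)\equiv\varepsilon \pmod 2$. A node of threshold $0$ has no other child. Moving from a marked node $u$ to its preferred child has \emph{price} $t(u)$, and moving to any other child has price $t(u)-1$. For a branch $\beta$, let $c(\beta)$ and $p(\beta)$ be the limits inferior of its colours and of its prices.

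The next proof passes to a cone in which the relevant labels are stable, as is classical for Banach--Mazur games~\cite{Graedel08}.

\begin{lemma}\label{lem:price}
Let $T$ be an $\varepsilon$-priced tree. Assume that there is no branch $\beta$ for which $\min(c(\beta),p(\beta))$ is finite and congruent to $\varepsilon$ modulo $2$. Then:
\begin{enumerate}
\item[(a)] the set of branches $\beta$ with $p(\beta)\geq c(\beta)$ is large;
\item[(b)] some node has no node of threshold $0$ below it.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal X$ contain, for each $s\in\N$, the set of nodes of colour $s$ and the set of nodes of threshold $s$. Let $\beta$ be generic for $\mathcal X$, and let $t$ be the limit inferior of the thresholds on $\beta$. We claim that
\begin{equation}\label{eq:claim}
t=\infty\quad\text{or}\quad c(\beta)<t.
\end{equation}

Suppose that $t$ is finite and $c(\beta)\geq t$. Then $\beta$ meets threshold $t$ infinitely often, and it meets each colour and each threshold smaller than $t$ finitely often. By genericity, a sufficiently deep node $u$ of $\beta$ has two properties: no colour or threshold smaller than $t$ occurs below $u$, and the nodes of threshold $t$ are dense below $u$.

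Build a branch $\beta'$ through $u$ by repeating the following step: take a shortest path down to a node of threshold $t$, then move to its preferred child. From $u$ on, all colours on $\beta'$ are at least $t$. The branch visits infinitely many nodes of threshold $t$ and pays $t$ at each of them. Every other marked node below $u$ has threshold at least $t+2$, so the price paid there is at least $t+1$. Hence $\min(c(\beta'),p(\beta'))=t\equiv\varepsilon\pmod 2$. This contradicts the assumption and proves~\eqref{eq:claim}.

As $p(\beta)\geq t-1$, we get $p(\beta)\geq c(\beta)$ from~\eqref{eq:claim}, and (a) follows from Lemma~\ref{lem:generic}. For (b), take any generic branch. By~\eqref{eq:claim} we have $t\neq0$, so this branch meets threshold $0$ finitely often. By genericity, one of its nodes is as required.
\end{proof}

\subsubsection{Auction Game}

Fix a game $\G$, a colouring $\col$ compatible with $\Omega$, and $K\in\N\cup\{\infty\}$ such that $\col(v)\leq 2K$ for all $v$. For an arbitrary Borel condition we take $\col\equiv\infty$ and $K=\infty$. For a parity game we take its colouring and a finite $K$.

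We define a game $\G^\sharp$ without Nature. At a vertex of Nature, \El asks for a successor $d$ and attaches a number $k$ to her request. Then \Ab chooses the actual successor. If he grants the request, the play receives the odd colour $2k+1$. If he refuses, it receives the even colour $2k$. Thus a small $k$ makes it costly for him to refuse, but also costly for her to be obeyed. The condition $\Omega$ is consulted only when the colours do not decide the winner.

Formally, $\G^\sharp$ has the vertices of $V$ and two kinds of auxiliary vertices, written $(v,k,d)$ and $\langle p,w\rangle$. \El owns $\VE\cup\VN$, and \Ab owns all other vertices. Edges leaving $\VE\cup\VA$ are unchanged. The edges leaving $v\in\VN$ are replaced by the paths
\[
v\ \longrightarrow\ (v,k,d)\ \longrightarrow\ \langle p,w\rangle\ \longrightarrow\ w,
\qquad
p=\begin{cases}2k+1&\text{if }w=d,\\ 2k&\text{if }w\neq d,\end{cases}
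\]
for all $d,w\in E(v)$ and all $k\in\N$ with $k\leq K$. We call $(k,d)$ the \defin{bid} and $p$ the \defin{price}. The vertex $(v,k,d)$ has colour $\col(v)$, and $\langle p,w\rangle$ has colour $p$.

Erasing the auxiliary vertices projects a play $\lambda^\sharp$ of $\G^\sharp$ to a play $\lambda$ of $\G$. Let $\mu(\lambda^\sharp)$ be the limit inferior of the colours of $\lambda^\sharp$. It is the minimum of $c(\lambda)$ and of the limit inferior of the prices. The winning condition is
\[
\Omega^\sharp=\{\lambda^\sharp\mid \mu(\lambda^\sharp)\text{ is even}\}\ \cup\ \{\lambda^\sharp\mid \mu(\lambda^\sharp)=\infty\text{ and }\lambda\in\Omega\}.
\]
This set is Borel because the projection is continuous. If $K$ is finite, $\G^\sharp$ is a parity game. By compatibility of $\col$,
\begin{equation}\label{eq:agree}
\text{if }\mu(\lambda^\sharp)=c(\lambda),\text{ then }\lambda^\sharp\in\Omega^\sharp\iff\lambda\in\Omega.
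\end{equation}

\begin{theorem}\label{thm:main}
Let $\G$ be a game with Nature on a countable arena, with a Borel winning condition. \El has a topologically-good strategy in $\G$ if and only if she has a winning strategy in $\G^\sharp$. If she has none, then \Ab has a spoiling strategy in $\G$.

More precisely, a winning strategy of \El in $\G^\sharp$ yields a topologically-good strategy in $\G$, and a winning strategy of \Ab in $\G^\sharp$ yields a spoiling one. Both translations preserve positionality.
\end{theorem}

\begin{proof}
The game $\G^\sharp$ is determined, and $\G$ cannot have both a topologically-good and a spoiling strategy. So it suffices to prove the second paragraph of the statement.

\medskip\noindent\emph{From a winning strategy $\sigma$ of \El.}
We define a strategy $\phi$ together with a \emph{lift} $u^\sharp$ of each partial play $u$ that respects $\phi$. The lift respects $\sigma$, projects to $u$ and ends in the same vertex $v$ as $u$. The lift of $v_0$ is $v_0$. If $v\in\VE$, we set $\phi(u)=\sigma(u^\sharp)$. Moves of \El and \Ab are copied to the lift. If $v\in\VN$ and $\sigma(u^\sharp)=(v,k,d)$, the lift of $uw$ is $u^\sharp\,(v,k,d)\,\langle p,w\rangle\, w$, with the appropriate price $p$. If $\sigma$ is positional, we can take for $\phi$ its restriction to $\VE$.

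Fix a strategy $\psi$ of \Ab, and colour each node of $T=T^{\phi,\psi}$ by its last vertex. Mark each node $u$ that ends in $\VN$. If $\sigma$ bids $(k,d)$ after $u^\sharp$, give $u$ the threshold $2k+1$ and the preferred child $ud$. Then $T$ is a $1$-priced tree, and its prices are those paid in the lifts. So every branch $\beta$ lifts to a play $\beta^\sharp$ that respects $\sigma$ and satisfies $\mu(\beta^\sharp)=\min(c(\beta),p(\beta))$. This number is never odd, because $\sigma$ is winning. By Lemma~\ref{lem:price}(a), the branches with $\mu(\beta^\sharp)=c(\beta)$ form a large set. By~\eqref{eq:agree} they all belong to $\Omega$. Hence $\phi$ is topologically good.

\medskip\noindent\emph{From a winning strategy $\tau$ of \Ab.}
We now have to invent bids that make $\tau$ reproduce the moves of Nature. This is not always possible, so only some partial plays get a lift. We call them \emph{live}. A lift respects $\tau$, and $v_0$ is live and is its own lift. Let $u$ be live, with last vertex $v$.
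\begin{itemize}
\item If $v\in\VE$, then $uw$ is live for every $w\in E(v)$, with lift $u^\sharp w$.
\item If $v\in\VA$, we set $\psi(u)=\tau(u^\sharp)$. Then $u\,\psi(u)$ is live, with lift $u^\sharp\psi(u)$.
\item If $v\in\VN$, let $r(k,d)\in E(v)$ be the successor chosen by $\tau$ after $u^\sharp(v,k,d)$. There are two cases.
\begin{enumerate}
\item[(i)] We have $r(k,d)=d$ for all bids. Let $\ell=K$ if $K$ is finite, and $\ell=|u|$ otherwise. For every $w\in E(v)$, the partial play $uw$ is live. It is lifted with the bid $(\ell,w)$, at price $2\ell+1$.
\item[(ii)] Otherwise, let $k$ be least such that $r(k,d)\neq d$ for some $d$. Fix such a $d$ and put $s=r(k,d)$. Then $us$ is live, and it is lifted with the bid $(k,d)$, at price $2k$. If $k\geq1$, then $uw$ is also live for each $w\in E(v)\setminus\{s\}$. It is lifted with the bid $(k-1,w)$, which $\tau$ grants by minimality of $k$, at price $2k-1$. If $k=0$, then $us$ is the only live child of $u$.
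\end{enumerate}
\end{itemize}
On the remaining partial plays $\psi$ is arbitrary. If $\tau$ is positional, we take for $\psi$ its restriction to $\VA$.

Fix a strategy $\phi$ of \El, let $T=T^{\phi,\psi}$, and let $T'$ be the set of live nodes of $T$. Every live node of $T$ has a live child in $T$, so $T'$ is a tree. Colour its nodes by their last vertex. Mark the nodes of case~(ii), with threshold $2k$ and preferred child $us$. This makes $T'$ a $0$-priced tree.

Let $\beta$ be a branch of $T'$ and $\beta^\sharp$ its lift. The prices paid in case~(i) are not counted in $p(\beta)$, but they do not affect $\mu(\beta^\sharp)$. Indeed, if $K$ is finite they equal $2K+1$ and exceed every value of $\col$, and if $K=\infty$ their limit inferior is $\infty$. Hence $\mu(\beta^\sharp)=\min(c(\beta),p(\beta))$. This number is never even, because $\tau$ is winning. By Lemma~\ref{lem:price}(a) and~\eqref{eq:agree}, the set $[T']\setminus\Omega$ is large in $[T']$.

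By Lemma~\ref{lem:price}(b), some $u\in T'$ has no node of threshold $0$ below it in $T'$. Only at nodes of threshold $0$ can a child in $T$ fail to be live. So $T$ and $T'$ coincide below $u$, and the losing plays form a large subset of the cone of $u$ in $T$. Therefore $[T]\setminus\Omega$ is not meager, and $\psi$ is spoiling.
\end{proof}

\subsection{A Game to Decide If the Leaking Value Is Finite}

Fix a game $\G$ in which every vertex of Nature has at most $D$ successors, where $D\geq1$. The idea is to count the places where the losing plays separate, instead of counting the plays themselves.

The two-player game $\G^\flat$ is played on the arena of $\G$, with \Ab moving for Nature. It has two modes, \emph{tolerant} and \emph{strict}, and it starts in the tolerant one. In tolerant mode, before \Ab moves from a vertex $v\in\VN$, \El either \defin{splits} or \defin{points} to some $d\in E(v)$. If she points to $d$ and he moves elsewhere, the mode becomes strict for ever. In all other cases the mode is unchanged. \El \defin{wins with budget} $N$ if she has a strategy under which every play has at most $N$ splits, and every play that becomes strict projects into $\Omega$.

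\begin{theorem}\label{thm:finite}
The leaking value of $\G$ is finite if and only if \El wins $\G^\flat$ with some finite budget.

More precisely, if $\LV(\G)\leq N$ then she wins with budget $N$, and if she wins with budget $N$ then $\LV(\G)\leq D^N$.
\end{theorem}

\begin{proof}
Suppose that $\CL(\phi)\leq N$. Call a partial play \emph{risky} if it is a prefix of a losing play that respects $\phi$. In $\G^\flat$, let \El follow $\phi$ at her own vertices. At a vertex of Nature in tolerant mode, she splits if the current partial play has at least two risky children. Otherwise she points to the risky child, or to any child if none is risky. When the mode becomes strict the partial play is not risky, so the play projects into $\Omega$.

Suppose that some play, with projection $\lambda$, has splits at $N+1$ prefixes $u_0,\dots,u_N$. For each $i$, choose a risky child of $u_i$ that is not on $\lambda$, and a losing play $\lambda_i$ through this child that respects $\phi$. Any two of the $\lambda_i$ separate at a vertex of Nature. Hence they are distinct, and one strategy of \Ab is respected by all of them. This contradicts $\CL(\phi)\leq N$.

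Conversely, let $\sigma$ win with budget $N$. As in Theorem~\ref{thm:main}, $\sigma$ induces a strategy $\phi$ in $\G$, and each partial play respecting $\phi$ has a unique lift respecting $\sigma$. Fix $\psi$. The nodes of $T^{\phi,\psi}$ whose lift is in tolerant mode form a subtree that contains every losing branch. This subtree branches only where $\sigma$ splits, hence at most $N$ times along each branch, and into at most $D$ children. So it has at most $D^N$ branches.
\end{proof}

\section{Perfect-Information Games with Nature: Some Consequences}\label{sec:consequences}

\subsection{Parity Games on Finite and Infinite Arenas}

For a parity game we may take $K$ finite, so that $\G^\sharp$ is a parity game. Theorem~\ref{thm:main} then gives the following result, proved for finite arenas in~\cite{OTV18}.

\begin{corollary}
In every parity game with Nature on a countable arena, either \El has a positional topologically-good strategy or \Ab has a positional spoiling strategy.
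\end{corollary}

We now consider arenas generated by pushdown automata, possibly higher-order or collapsible. We assume that the owner and the colour of a configuration depend on its control state, and that the applicable rules depend on the control state and the top symbol. We also assume that distinct rules lead to distinct successors. Decidability in the next statement was known through logic~\cite[Section~3.5]{CS20}; the upper bounds in the presence of \Ab are new.

\begin{corollary}
For parity games with \El, \Ab and Nature, the existence of a topologically-good strategy is \textsc{ExpTime}-complete on pushdown arenas, and $n$-\textsc{ExpTime}-complete on collapsible pushdown arenas of order $n$.
\end{corollary}

\begin{proof}
A bid consists of a number $k\leq K$ and a rule, so bids and prices can be stored in the control state. Hence $\G^\sharp$ is generated by an automaton of the same kind and of polynomial size. Two-player parity games on these arenas are complete for the stated classes~\cite{Walukiewicz01,BCHMOS21}. They also give the lower bounds, as the special case $\VN=\emptyset$.
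\end{proof}

The second question of~\cite{CS20} was expected there to be decidable on finite graphs. This is the case, and it remains so on a large class of infinite ones.

\begin{corollary}\label{cor:finite}
For parity games on finite arenas, finiteness of the leaking value is in $\mathrm{NP}\cap\mathrm{coNP}$, and a finite leaking value is at most $D^{|\VN|}$. Finiteness is decidable for parity games on higher-order pushdown arenas without collapse, and in particular on pushdown arenas.
\end{corollary}

\begin{proof}
Turn $\G^\flat$ into a parity game as follows. In tolerant mode, splits have colour $1$ and everything else has colour $2$. In strict mode, the original colours are used. A strategy that wins with some budget wins this parity game. Conversely, a positional winning strategy never splits twice at the same vertex during a play, since \Ab could then repeat the cycle for ever. On a finite arena it therefore wins with budget $|\VN|$. The first two claims follow from Theorem~\ref{thm:finite}.

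For the last claim we use a theorem of Barozzini, Clemente, Colcombet and Parys~\cite{BCCP22}. Given a safe recursion scheme and an alternating parity automaton with counters (a B-automaton), one can decide whether there is an $N$ such that the automaton accepts the generated tree while keeping its counters at most $N$. The unfolding of a higher-order pushdown arena, labelled with owners and colours, is effectively generated by a safe scheme~\cite{KNU02}. The parity game above is the acceptance game, on this tree, of an alternating automaton that stores the mode and the last colour. Add one counter, incremented at each split and never reset. Acceptance with bound $N$ is then winning with budget $N$, and Theorem~\ref{thm:finite} applies.
\end{proof}

\subsection{The Need for Infinitely Many Prices}

When \Ab is absent, the reduction of~\cite[Section~4.3]{CS20} has a simpler shape than ours. Call a reduction an \defin{annotation scheme} if it has the following features:
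\begin{itemize}
\item \El adds annotations to the play, while \Ab moves for Nature and has no other new choice;
\item the winner is a Boolean function of the truth value of ``$\lambda\in\Omega$'' and of finitely many $\omega$-regular properties of the annotated play;
\item the annotations, the function and the properties do not depend on $\Omega$.
\end{itemize}
The reduction of~\cite{CS20} is such a scheme. We show that no scheme can replace the auction.

\begin{proposition}\label{prop:noscheme}
There is an arena with four vertices on which no annotation scheme characterises the existence of a topologically-good strategy for all Borel conditions.
\end{proposition}

\begin{proof}
The vertices are $a,n,0,1$, and $a$ is initial. Nature owns $n$, and \Ab owns the others. The edges are $a\to a$, $a\to n$, and $n\to b\to a$ for $b\in\{0,1\}$. In a \emph{round} $(j,b)$, \Ab loops $j$ times on $a$ and then Nature chooses $b$. We call $j$ the \emph{level} of the round. Let $\Omega$ be the set of plays in which, for each $j$, either level $j$ occurs finitely often or $(j,1)$ occurs infinitely often.

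For any $\psi$, $j$ and $N$, the outcomes with infinitely many rounds of level $j$ and no round $(j,1)$ after round $N$ form a nowhere dense set. So the empty strategy of \El is topologically good for $\Omega$. We claim that it is not good for any $\Omega'\subseteq\Omega$ that is a Boolean combination of $F_\sigma$ sets.

Let $A=\N\times\{0,1\}$, and view elements of $A^\omega$ as plays; this identification is continuous. Every $G_\delta$ subset of $A^\omega$ is the set of words with infinitely many prefixes in some subset of $A^*$. Hence $\Omega'$ is given on $A^\omega$ by a Muller condition on prefixes. By the latest appearance record construction~\cite{Thomas97}, there is a map $\chi:A^*\to\N$ with finite range such that a word is in $\Omega'$ exactly when the limit inferior of $\chi$ on its prefixes is even.

Let $A_i$ be the set of rounds of level at least $i$, and put $m(u,i)=\min\{\chi(uw)\mid w\in A_i^*\}$. Choose $(u,i)$ for which this value, call it $m$, is maximal. For all $w\in A_i^*$ we have $\chi(uw)\geq m$. We also have $m(uw,i+1)\geq m$, with equality by maximality. So each such $uw$ has an extension $uw\,(i,0)\,z$ of colour $m$ with $z\in A_{i+1}^*$. Call $(i,0)\,z$ a \emph{plan} at $uw$.

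Concatenating plans after $u$ gives a play in which the limit inferior of $\chi$ is $m$. This play is outside $\Omega$, hence outside $\Omega'$, so $m$ is odd. Now let \Ab play the levels of $u$ and then the levels of a plan. He takes a new plan whenever the current one is completed or Nature departs from it. Below $u$ in the resulting tree, no colour is smaller than $m$ and the nodes of colour $m$ are dense. So a large subset of the cone of $u$ lies outside $\Omega'$. This proves the claim.

Finally, suppose that some scheme is correct on this arena, and let $\sigma$ win its game for $\Omega$. The map that sends a play to its annotation by $\sigma$ is continuous. Let $\Omega'$ be the set of plays whose annotation is declared lost when ``$\lambda\in\Omega$'' is set to false. As $\omega$-regular sets are Boolean combinations of $F_\sigma$ sets, so is $\Omega'$. Since $\sigma$ wins for $\Omega$, we have $\Omega'\subseteq\Omega$. Moreover $\sigma$ wins for $\Omega'$: it wins outside $\Omega'$ by definition, and inside $\Omega'$ because the two conditions agree there. By correctness of the scheme, the empty strategy is good for $\Omega'$. This contradicts the claim.
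\end{proof}

\section{Imperfect-Information Games with Nature}\label{sec:imperfect}

\subsection{Definitions}

Following~\cite[Section~6]{CS20}, an \defin{imperfect-information arena} has a countable set of vertices $V=\VE\uplus\VA$, a set $\Gamma$ of actions, and an equivalence $\sim$ on $V$ that never relates $\VE$ to $\VA$. At $v\in\VA$, \Ab picks the next vertex in a non-empty set $\DA(v)$. At $v\in\VE$, \El picks an action $\gamma$, and Nature picks the next vertex in a non-empty set $\DE(v,\gamma)$. A strategy of \El depends only on the sequence of $\sim$-classes visited so far. Until Section~\ref{sec:two-sided}, \Ab sees everything.

The winning condition is a Borel set $\Omega\subseteq V^\omega$, and the notions of Section~\ref{sec:prelim} keep their definitions. Unlike~\cite{CS20}, we do not require colours to be constant on $\sim$-classes.

The arena is a \defin{tree} if each vertex is reached from $v_0$ by at most one sequence of vertices. Any arena can be unfolded into a tree, by taking finite paths as vertices and extending $\sim$ letter by letter. This changes neither the strategies nor their outcomes.

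\subsection{Deciding the Existence of a Topologically-Good Strategy}

\El does not know the current vertex, so she submits a bid for every vertex. We define a two-player imperfect-information game $\G^\sharp$ in which her actions are pairs $(\gamma,\theta)$. Here $\gamma\in\Gamma$, and $\theta$ gives each $v\in\VE$ a bid $(k,d)$ with $k\leq K$ and $d\in\DE(v,\gamma)$. At $v\in\VE$, \Ab then picks $w\in\DE(v,\gamma)$, and the price is computed from $\theta(v)$ and $w$ as before. \El observes only the class of $w$. The winning condition is $\Omega^\sharp$.

The next theorem covers all Borel conditions, up to unfolding, and it allows \Ab. In~\cite[Section~6.4]{CS20} the condition is a parity condition and \Ab is absent. The auxiliary game in the proof is borrowed from the treatment of the leaking value in~\cite[Section~6.3]{CS20}.

\begin{theorem}\label{thm:imperfect}
Let $\G$ be an imperfect-information game with \El, \Ab and Nature. Assume that $\G$ is a parity game or that its arena is a tree. Then \El has a topologically-good strategy in $\G$ if and only if she has a winning strategy in $\G^\sharp$.

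More precisely, the topologically-good strategies are exactly the $\Gamma$-components of her winning strategies in $\G^\sharp$.
\end{theorem}

\begin{proof}
With a strategy $\phi$ of \El we associate a perfect-information game $\PP_\phi$ between \Ab and Nature. Its vertices are the pairs $(o,v)$, where $o$ is a finite sequence of classes ending with the class $[v]$ of $v$. The initial vertex is $([v_0],v_0)$. If $v\in\VA$, then $(o,v)$ belongs to \Ab, and its successors are the pairs $(o[w],w)$ with $w\in\DA(v)$. If $v\in\VE$, it belongs to Nature, and its successors are the pairs $(o[w],w)$ with $w\in\DE(v,\phi(o))$. Colours and the winning condition are read on the second components.

The partial plays of $\PP_\phi$ correspond bijectively to those of $\G$ that respect $\phi$, and the trees of outcomes are the same. So $\phi$ is topologically good exactly when the empty strategy is topologically good in $\PP_\phi$. By Theorem~\ref{thm:main}, this holds exactly when \El wins $\PP_\phi^\sharp$.

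A strategy in $\G^\sharp$ with $\Gamma$-component $\phi$ assigns a bid to each vertex $(o,v)$ of Nature. It thus amounts to a \emph{positional} strategy in $\PP_\phi^\sharp$, and one is winning exactly when the other is. It remains to see that, if \El wins $\PP_\phi^\sharp$, she wins it positionally. For a parity game this is positional determinacy. If the arena is a tree, a given strategy reaches each vertex $(o,v)$ by at most one partial play, so its bids are already a function of $(o,v)$.
\end{proof}

\subsection{Parity Games on Finite Arenas}

Almost-sure winning is undecidable here~\cite{BGB12}. For finite-memory strategies it is \textsc{ExpTime}-complete, as Chatterjee, Doyen, Nain and Vardi~\cite{CDNV14} showed using an extension of the gadget of~\cite{CJH03}. It turns out that the topological semantics, with no restriction on memory, defines the same problem.

\begin{corollary}
Consider imperfect-information parity games with \El, \Ab and Nature, with $V$ and $\Gamma$ finite.
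\begin{enumerate}
\item The existence of a topologically-good strategy is \textsc{ExpTime}-complete.
\item \El has a topologically-good strategy if and only if she has a finite-memory almost-surely winning strategy, for any positive probabilities on the moves of Nature.
\item Finiteness of the leaking value is decidable in exponential time.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) We solve $\G^\sharp$ by determinisation, as is standard for hidden colours~\cite{CD10}. The \emph{view} of a play is its sequence of classes and actions, a word over an alphabet of exponential size. A nondeterministic B\"uchi automaton with polynomially many states recognises the views of the plays lost by \El. It has an equivalent deterministic parity automaton with exponentially many states and polynomially many colours~\cite{Piterman07}. \El wins $\G^\sharp$ exactly when she can force this automaton to reject, in the game where she supplies the actions and \Ab supplies the classes. This parity game can be solved in exponential time, and a positional strategy in it is a finite-memory strategy in $\G^\sharp$.

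For the lower bound, two-player imperfect-information games are \textsc{ExpTime}-hard~\cite{CDHR07}. They are the special case where Nature never has a choice, with \Ab resolving each action from an intermediate vertex.

(2) By the above and Theorem~\ref{thm:imperfect}, finite memory suffices for topologically-good strategies. The product of the arena with a finite-memory strategy is a finite perfect-information parity game between \Ab and Nature. In such a game the topological and the almost-sure semantics agree~\cite[Section~5.1]{CS20}.

(3) Define $\G^\flat$ like $\G^\sharp$, except that $\theta(v)$ says whether to split or where to point, and that the mode is hidden. A strategy in $\G^\flat$ amounts to a strategy $\phi$ together with a positional strategy in $\PP_\phi^\flat$. We have $\LV(\PP_\phi)=\CL(\phi)$. In the parity game $\PP_\phi$, whether a partial play is risky depends only on its last vertex, so the strategy built in Theorem~\ref{thm:finite} can be taken positional. Hence $\LV(\G)$ is finite exactly when \El wins $\G^\flat$ with some budget.

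Colour $\G^\flat$ as in Corollary~\ref{cor:finite} and solve the resulting game as in~(1). If she wins with some budget, she wins this game. Conversely, if she wins this game, she does so with finite memory. Such a strategy never splits twice with the same vertex and memory state during a play, since \Ab could repeat the cycle. So it wins with a finite budget.
\end{proof}

\subsection{Imperfect Information for Both Players}\label{sec:two-sided}

In~\cite{CS20}, \Ab is always perfectly informed, and the general case is left aside. We show that this hypothesis cannot be removed, in either setting.

In a \defin{two-sided} game, both players choose an action at each step. Nature then picks the next vertex from a set determined by the current vertex and the two actions. Each player has an equivalence on vertices, and strategies depend only on that player's sequence of classes. In particular, topological goodness and $\CL$ now quantify over such strategies of \Ab. Simultaneous moves are only a convenience, as they can be played in turn and hidden.

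The proof hides from a player which of two neighbouring questions is being asked, a device that goes back to~\cite{PR79,PR90}.

\begin{theorem}
For finite two-sided co-B\"uchi games, it is undecidable whether \El has a topologically-good strategy. It is also undecidable whether the leaking value is at most $\aleph_0$, whether it is finite, and whether it is at most $1$.
\end{theorem}

\begin{proof}
Take a finite set of tiles and, for each axis $e\in\{x,y\}$, a set $F_e$ of pairs of tiles that may not be consecutive along $e$. It is undecidable whether $\N^2$ can be tiled~\cite{Berger66}. We may assume that $F_x\cup F_y\neq\emptyset$.

We build a game in which \El loses exactly the plays that visit the initial vertex $r$ infinitely often. Each visit to $r$ starts a \emph{trial}.
\begin{enumerate}
\item \Ab chooses a \emph{claim}, consisting of an axis $e$ and a pair $(a_0,a_1)\in F_e$. Nature chooses a bit $b$.
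\item \Ab plays letters from $\{x,y\}$, forming a word $w$, until he plays $\#$. Meanwhile \El is shown one letter per step of the following word: $w\#$ if $b=0$; $xw\#$ if $b=1$ and $e=x$; $wy\#$ if $b=1$ and $e=y$.
\item After seeing $\#$, \El names a tile. If it is $a_b$, the play returns to $r$. Otherwise it enters a sink.
\end{enumerate}
The arena is finite, as it stores only the claim, the bit, the letter shown and at most one pending letter. \El observes the visits to $r$ and the letters shown. \Ab observes only the visits to $r$. The only choices of Nature are the bits $b$.

Suppose that a tiling $t$ exists. Let \El answer $t(i,j)$, where $i$ and $j$ are the numbers of letters $x$ and $y$ shown in the current trial. Fix a strategy of \Ab and a partial play ending in $r$. He cannot distinguish the two values of $b$ before playing $\#$, so he plays the same claim and the same letters for both. If he never plays $\#$, neither continuation returns to $r$. Otherwise the two answers of \El are the tiles of two cells that are consecutive along $e$. They do not form the pair $(a_0,a_1)$, so at most one continuation returns to $r$.

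Hence at most one outcome is losing. If it exists, it passes through infinitely many branching nodes, so it forms a nowhere dense set. The strategy is thus topologically good, and $\LV(\G)\leq1$.

Suppose that no tiling exists, and fix a strategy $\phi$ of \El. We define a strategy of \Ab under which he knows the whole partial play at each visit to $r$. At such a visit, let $t(i,j)$ be the answer that $\phi$ would give in the coming trial after being shown $x^iy^j\#$. Since $t$ is not a tiling, there are a cell $(i,j)$ and an axis $e$ such that $t(i,j)$ and the next tile along $e$ form a pair $(a_0,a_1)\in F_e$. \Ab makes this claim and plays $x^iy^j\#$. For both values of $b$, \El answers $a_b$, and the play returns to $r$. The trial is one step longer when $b=1$, so he learns $b$ and again knows the partial play.

There are then $2^{\aleph_0}$ outcomes, and all of them are losing. So no strategy is topologically good, and $\LV(\G)=2^{\aleph_0}$.
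\end{proof}

\section{Conclusion and Perspectives}\label{sec:conclusion}

We have reduced the existence of a topologically-good strategy, and the finiteness of the leaking value, to games without Nature. All three players are present in every entry of the table below.

\medskip
\renewcommand{\arraystretch}{1.3}
\noindent\begin{tabularx}{\textwidth}{>{\raggedright\arraybackslash}p{3.2cm}>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X}
\toprule
& Topologically good? & Leaking value finite?\\
\midrule
Perfect information & Reduction and determinacy for all Borel conditions; positional strategies for parity conditions & Reduction for bounded out-degree; decidable for parity games on finite and higher-order pushdown arenas\\
\El imperfectly informed & Reduction for all Borel conditions, after unfolding; \textsc{ExpTime}-complete for finite parity games & In \textsc{ExpTime} for finite parity games\\
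Both imperfectly informed & Undecidable for finite co-B\"uchi games & Undecidable for finite co-B\"uchi games\\
\bottomrule
\end{tabularx}
\medskip

Two questions remain. The first is whether finiteness of the leaking value is decidable on collapsible pushdown arenas. By Theorem~\ref{thm:finite}, it would suffice to extend~\cite{BCCP22} to unsafe schemes for automata with one counter and no reset. The second is to find non-regular conditions on pushdown arenas for which the auction game can be solved. Proposition~\ref{prop:noscheme} shows that no single annotation scheme covers all Borel conditions, but particular conditions may admit simpler reductions.

\end{document}
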